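\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Rad}{\mathrm{Rad}}

\theoremstyle{plain}
\newtheorem*{mth}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title{The two smallest weights of orthogonal line-Grassmann codes\\
in even characteristic: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cardinali and Giuzzi on the minimum
distance, the minimum weight codewords and the second smallest weight of
orthogonal line-Grassmann codes for $q$ even. It compares the weight of an
alternating form on the quadric with its symplectic weight on a suitable
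hyperplane. The argument is the same for all ranks $n\geq2$ and all even $q$.
In particular it gives the second smallest weight for $n=3$, confirming their
conjecture in even characteristic.
\end{abstract}

\section{Introduction}
A set of points of a finite projective space defines a linear code, whose words
are obtained by evaluating linear functionals at fixed representatives of the
points. The \emph{orthogonal line-Grassmann code} $\cP_{n,2}$, $n\geq2$, arises
in this way from the Pl\"ucker images of the lines of a parabolic quadric
$\cQ=Q(2n,q)$. Its words are thus given by alternating bilinear forms, and the
weight of a word is the number of lines of $\cQ$ on which the form does not
vanish.

These codes were introduced by Cardinali and Giuzzi in \cite{CG13}, where the
case $n=2$ is treated. For $q$ odd, the minimum distance was found by Cardinali,
Giuzzi, Kaipa and Pasini \cite{CGKP}. The symplectic analogue was settled in
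\cite{CG16}. For $q$ even, Cardinali and Giuzzi \cite{CG18} obtained the minimum
distance, the words attaining it and, for $n\neq3$, the second smallest weight.
They conjectured that for $n=3$ this weight is $q^7-q^3$ in every
characteristic. Kaipa and Gupta \cite{KG}, who work in odd characteristic, have
recently shown that for $q$ odd it is $q^7-q^4$ instead.

Our purpose is to give a simpler proof of the Main Theorem of \cite{CG18}. The
restriction $n\neq3$ disappears, so the conjecture holds for $q$ even.

\begin{mth}
Let $q$ be even and $n\geq2$. The code $\cP_{n,2}$ has minimum distance
\[ d_{\min}=q^{4n-5}-q^{3n-4}. \]
The words of this weight form one orbit of the orthogonal group; in particular,
they are projectively equivalent. The second smallest non-zero weight is
$q^{4n-5}-q^{2n-3}$.
\end{mth}

The proof also recovers the known dimension of the code and shows that the code
is divisible.

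\begin{corollary}\label{cor}
For $q$ even, $\cP_{n,2}$ has dimension $\binom{2n+1}{2}-1$ and all its weights
are multiples of $q^{2n-3}$.
\end{corollary}

The only earlier proof for even $q$ known to us is that of \cite{CG18}. There, a
form whose radical contains the nucleus of $\cQ$ is reduced to the symplectic
case by projection. The other forms, which take up most of the work, are divided
into three classes by rank. Two classes require estimates on eigenvectors, and
the third requires counting the lines in every type of codimension~$2$ section
of $\cQ$. The case $(n,q)=(2,2)$ and the second weight for $n=2$ are handled
separately.

We reduce \emph{every} form to the symplectic case. A double count gives the
exact difference between the weight of a form on $\cQ$ and its symplectic weight
on a hyperplane missing the nucleus (Lemma~\ref{compare}). The hyperplane can
always be chosen to make this difference non-negative (Lemma~\ref{choice}). Then
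either the symplectic bound applies, or the symplectic word is zero and the same
formula gives the weight exactly.

These two lemmas are the new steps. Counting lines point by point, and describing
the exceptional points as eigenvectors, comes from \cite{CGKP,CG16}. The subspace
$H$ used below, and the fact that it contains the exceptional points, appear in
\cite{CG18}, as does the restriction of the form to a fixed coordinate
hyperplane. The symplectic bound (Lemma~\ref{symp}) and the method of its proof
are from \cite{CG16}. We include that proof, so that only textbook facts about
quadratic forms are assumed.

Section~\ref{prelim} fixes the notation and proves the comparison formula.
Section~\ref{proof} contains the proof of the Main Theorem.

\section{Preliminaries}\label{prelim}
\subsection{Orthogonal and symplectic line-Grassmann codes}
Throughout, $q$ is even and $n\geq2$. Dimensions are vector dimensions, while
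$|X|$ is always the number of \emph{projective} points of $X$. A subspace of
dimension $d$ has $[d]:=(q^d-1)/(q-1)$ points.

Let $V=\FF_q^{2n+1}$ and let $\cQ\subseteq\PG(V)$ be the quadric of
\[ \eta(x)=x_1x_2+\dots+x_{2n-1}x_{2n}+x_{2n+1}^2. \]
The form $\beta(x,y)=\eta(x+y)-\eta(x)-\eta(y)$ is alternating. Its radical is the
\emph{nucleus} $N=\langle e\rangle$, where $e=(0,\dots,0,1)$ and $\eta(e)=1$. The
symbol $\perp$ refers to $\beta$, and a line is \emph{isotropic} if $\beta$
vanishes on it. A \emph{complement} is a hyperplane $W$ of $V$ with $e\notin W$.
Both $W$ and $V/N$ are non-degenerate symplectic spaces under $\beta$.

We use the following standard facts; see \cite{HT,Ta}. Up to isometry, a
quadratic space of dimension $2m$ with non-degenerate polar form is either
hyperbolic ($+$) or elliptic ($-$), and it has $[2m-1]\pm q^{m-1}$ singular
points. Its isometry group is transitive on the non-zero singular vectors
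(Witt's theorem). If $w$ is such a vector and $m\geq2$, then
$w^\perp/\langle w\rangle$ has the same type as the whole space.

\begin{lemma}\label{project}
Suppose that $U$ is a subspace of $V$ and that $v\in U\cap U^\perp$ satisfies
$\eta(v)\neq0$. Then projection from $v$ maps $U\cap\cQ$ bijectively onto
$\PG(U/\langle v\rangle)$. In particular, $|U\cap\cQ|=[\dim U-1]$.
\end{lemma}
\begin{proof}
For $x\in U$ we have $\eta(x+tv)=\eta(x)+t^2\eta(v)$. Since $q$ is even, this is
zero for exactly one $t\in\FF_q$.
\end{proof}

Let $X$ be either $\cQ$ or a complement. Projection from $N$ identifies the points
and isotropic lines of $X$ with those of $V/N$. For a complement this is clear.
For $\cQ$ it follows from Lemma~\ref{project} with $U=V$, because two orthogonal
points of $\cQ$ span a line of $\cQ$.

For an alternating form $\varphi$ on $V$ and any set of points $X$, put
\[ \wt_X(\varphi):=\#\{\text{isotropic lines }\ell\subseteq X\colon
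   \varphi|_\ell\neq0\}. \]
Fix a basis $x_\ell,y_\ell$ of each line $\ell$ of $\cQ$. The words of $\cP_{n,2}$
are the vectors $c_\varphi=(\varphi(x_\ell,y_\ell))_\ell$, and $c_\varphi$ has
weight $\wt_\cQ(\varphi)$. Adding a multiple of $\beta$ to $\varphi$ does not
change $c_\varphi$. The isometries of $\eta$ act on the forms, and hence on the
code, by monomial automorphisms. For a complement $W$, the number
$\wt_W(\varphi)$ is the weight of $\varphi|_W$ in the symplectic line-Grassmann
code of $W$.

\subsection{A comparison formula for the weights}
\begin{lemma}\label{local}
Let $\langle u\rangle$ be a point of a non-degenerate symplectic space of dimension
$2n$ with form $\beta$, and let $f$ be a linear functional with $f(u)=0$. The
number of isotropic lines through $\langle u\rangle$ on which $f$ is non-zero is
$0$ if $f$ is a multiple of $\beta(u,\cdot)$, and $q^{2n-3}$ otherwise.
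\end{lemma}
\begin{proof}
The isotropic lines through $\langle u\rangle$ are the points of
$u^\perp/\langle u\rangle$, a space of dimension $2n-2$. The functional induced by
$f$ on it is zero exactly when $f$ is a multiple of $\beta(u,\cdot)$. Otherwise it
is non-zero at $[2n-2]-[2n-3]=q^{2n-3}$ points.
\end{proof}

Given $\varphi$, let $R_\lambda:=\Rad(\varphi-\lambda\beta)$ for
$\lambda\in\FF_q$, and let $E$ be the set of points lying in some $R_\lambda$.
Thus $\langle u\rangle\in E$ if and only if $\varphi(u,\cdot)$ is a multiple of
$\beta(u,\cdot)$.

\begin{lemma}\label{compare}
For every alternating form $\varphi$ and every complement $W$,
\begin{equation}\label{e:compare}
 \wt_\cQ(\varphi)=\wt_W(\varphi)+q^{2n-3}\bigl(|E\cap W|-|E\cap\cQ|\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The subspace $H:=\{u\in V\colon\varphi(u,e)=0\}$ has codimension at most $1$. It
contains $N$, and it contains $E$ because $\beta(\cdot,e)=0$. Let $X$ be $\cQ$ or
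$W$. We count the pairs $(P,\ell)$, where $\ell\subseteq X$ is an isotropic line
with $\varphi|_\ell\neq0$ and $P$ is a point of $\ell\cap H$.

Such a line gives $q+1$ pairs if it lies in $H$, and one pair otherwise. On the
other hand, if $P=\langle u\rangle\in X\cap H$, then $\varphi(u,\cdot)$ vanishes at
$e$ and so is a functional on $V/N$. By Lemma~\ref{local} applied in $V/N$, the
point $P$ gives no pair if $P\in E$, and $q^{2n-3}$ pairs otherwise. Hence
\[ \wt_X(\varphi)+q\,\wt_{X\cap H}(\varphi)
   =q^{2n-3}\bigl(|X\cap H|-|X\cap E|\bigr). \]
Projection from $N$ identifies the points and isotropic lines of $X\cap H$ with
those of $H/N$, and $\varphi|_H$ descends to $H/N$ by the definition of $H$. So
neither $|X\cap H|$ nor $\wt_{X\cap H}(\varphi)$ depends on the choice of $X$.
Subtracting the equation for $X=W$ from that for $X=\cQ$ gives \eqref{e:compare}.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}
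We first choose a complement adapted to $\varphi$. Sections~\ref{nonzero}
and~\ref{zero} then deal with the two possibilities for $\varphi|_W$.

\begin{lemma}\label{choice}
For every alternating form $\varphi$ there is a complement $W$ with
$\wt_\cQ(\varphi)\geq\wt_W(\varphi)$.
\end{lemma}
\begin{proof}
Let $\lambda\neq\mu$. For $x\in R_\lambda$ and $y\in R_\mu$ we have
$\lambda\beta(x,y)=\varphi(x,y)=\mu\beta(x,y)$, so $R_\lambda\perp R_\mu$. Also
$R_\lambda\cap R_\mu\subseteq\Rad(\beta)=N$, and $N$ lies neither on $\cQ$ nor in a
complement. By \eqref{e:compare}, it is therefore enough to find $W$ such that
\begin{equation}\label{e:each}
 |R_\lambda\cap W|\geq|R_\lambda\cap\cQ|\qquad\text{for all }\lambda\in\FF_q.
\end{equation}

Let $\Lambda$ be the set of those $\lambda$ for which $\eta$ vanishes on
$R_\lambda\cap R_\lambda^\perp$. Suppose that
$e=\sum_{\lambda\in\Lambda}u_\lambda$ with $u_\lambda\in R_\lambda$. Each
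$u_\lambda$ is orthogonal to $R_\lambda$, because $e$ and all the other summands
are. Hence $\eta(u_\lambda)=0$, and $\eta(e)=\sum\eta(u_\lambda)=0$, a
contradiction. So $e\notin\sum_{\lambda\in\Lambda}R_\lambda$, and we may take a
complement $W$ containing this sum.

For $\lambda\in\Lambda$, inequality \eqref{e:each} holds because
$R_\lambda\subseteq W$. For $\lambda\notin\Lambda$, Lemma~\ref{project} gives
$|R_\lambda\cap\cQ|=[\dim R_\lambda-1]$, and every hyperplane contains at least
this many points of $R_\lambda$.
\end{proof}

\subsection{Weight of $\varphi$ when $\varphi|_W$ is not a multiple of
$\beta|_W$}\label{nonzero}
\begin{lemma}[\cite{CG16}]\label{symp}
If $W$ is a complement and $\varphi|_W$ is not a multiple of $\beta|_W$, then
$\wt_W(\varphi)\geq q^{4n-5}-q^{2n-3}$.
\end{lemma}
\begin{proof}
Define $T\colon W\to W$ by $\varphi(x,y)=\beta(Tx,y)$ for $x,y\in W$, and let $m$ be
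the number of points spanned by eigenvectors of $T$. Summing Lemma~\ref{local}
over the points $\langle u\rangle$ of $W$, with $f=\varphi(u,\cdot)|_W$, gives
\begin{equation}\label{e:symp}
 (q+1)\,\wt_W(\varphi)=q^{2n-3}\bigl([2n]-m\bigr).
\end{equation}
An eigenspace of $T$ is the radical of a non-zero alternating form
$(\varphi-\lambda\beta)|_W$. So its dimension $d$ is even and
$2\leq d\leq2n-2$. The remaining eigenspaces span a subspace of dimension at most
$2n-d$. Thus either $m=0$ or, by convexity of $d\mapsto q^d$,
\[ m\leq[d]+[2n-d]\leq[2]+[2n-2]. \]
In both cases $[2n]-m\geq(q+1)(q^{2n-2}-1)$, as required.
\end{proof}

\subsection{Weight of $\varphi$ when $\varphi|_W$ is a multiple of
$\beta|_W$}\label{zero}
After subtracting a multiple of $\beta$ we may assume $\varphi|_W=0$. Then
$\varphi$ is determined by the functional $\varphi(e,\cdot)|_W$, which equals
$\beta(w,\cdot)|_W$ for a unique $w\in W$. In other words, $\varphi$ is the form
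\[ \varphi_{W,w}(x+se,\,y+te):=s\beta(w,y)-t\beta(w,x)
   \qquad(x,y\in W,\ s,t\in\FF_q). \]

\begin{lemma}\label{ranktwo}
Let $W$ be a complement and $0\neq w\in W$. Then
\[ \wt_\cQ(\varphi_{W,w})=\begin{cases}
 q^{4n-5}-q^{2n-3}&\text{if }\eta(w)\neq0,\\
 q^{4n-5}-q^{3n-4}&\text{if $\eta(w)=0$ and $\eta|_W$ is hyperbolic},\\
 q^{4n-5}+q^{3n-4}&\text{if $\eta(w)=0$ and $\eta|_W$ is elliptic}.
 \end{cases} \]
\end{lemma}
\begin{proof}
A vector $x+se$, with $x\in W$, lies in $R_\lambda$ if and only if $\beta(w,x)=0$
and $sw=\lambda x$. Hence
\[ R_0=W\cap w^\perp,\qquad
   R_\lambda=\langle w+\lambda e\rangle\quad(\lambda\neq0). \]
So $|E\cap W|=[2n-1]$, and \eqref{e:compare} becomes
\begin{equation}\label{e:ranktwo}
 \wt_\cQ(\varphi_{W,w})=q^{2n-3}\bigl([2n-1]-|E\cap\cQ|\bigr).
\end{equation}
Note that $\eta(w+\lambda e)=\eta(w)+\lambda^2$.

If $\eta(w)\neq0$, exactly one of the points $R_\lambda$, $\lambda\neq0$, is on
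$\cQ$. Lemma~\ref{project} applies to $R_0$ with $v=w$, so
$|E\cap\cQ|=[2n-2]+1$.

If $\eta(w)=0$, none of these points is on $\cQ$. Then $E\cap\cQ=R_0\cap\cQ$ is a
cone with vertex $\langle w\rangle$ over the quadric of $R_0/\langle w\rangle$, which
has the same type $\pm$ as $\eta|_W$. So
\[ |E\cap\cQ|=1+q\bigl([2n-3]\pm q^{n-2}\bigr)=[2n-2]\pm q^{n-1}. \]
Substituting in \eqref{e:ranktwo} gives the three values.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\varphi$ be an alternating form which is not a multiple of $\beta$, and take
$W$ as in Lemma~\ref{choice}. Either Lemma~\ref{symp} applies, and then
$\wt_\cQ(\varphi)\geq q^{4n-5}-q^{2n-3}$, or $\varphi$ differs by a multiple of
$\beta$ from some $\varphi_{W,w}$ with $w\neq0$. Since $3n-4>2n-3$,
Lemma~\ref{ranktwo} now shows that the non-zero words of weight less than
$q^{4n-5}-q^{2n-3}$ are exactly those of the forms $\varphi_{W,w}$ with $\eta|_W$
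hyperbolic and $w\neq0$ singular. They all have weight $q^{4n-5}-q^{3n-4}$.

The complement $x_{2n+1}=0$ is hyperbolic and has both singular and non-singular
points. By Lemma~\ref{ranktwo}, the weights $q^{4n-5}-q^{3n-4}$ and
$q^{4n-5}-q^{2n-3}$ both occur, so they are the two smallest.

Finally, let $W,W'$ be hyperbolic complements and let $w\in W$, $w'\in W'$ be
non-zero singular vectors. By Witt's theorem there is an isometry
$g\colon W\to W'$ with $g(w)=w'$. Setting $g(e)=e$ extends it to an isometry of
$(V,\eta)$, which carries $\varphi_{W,w}$ to $\varphi_{W',w'}$. Thus the words of
minimum weight form one orbit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have just seen that $c_\varphi\neq0$ unless $\varphi$ is a multiple of $\beta$,
which gives the dimension. Equation~\eqref{e:symp} holds for every $\varphi$, so
$q^{2n-3}$ divides $\wt_W(\varphi)$. By \eqref{e:compare} it also divides
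$\wt_\cQ(\varphi)$.
\end{proof}

\end{document}
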